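\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand\supp{\operatorname{supp}}
\newcommand\Var{\operatorname{Var}}
\newcommand\R{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}


\begin{document}

\title[Elementary control of singular multipliers]{An elementary approach to the control of singular Fourier multipliers by maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bennett's weighted $L^2(\R)$ inequality for Fourier multipliers of bounded variation on subdyadic intervals, with fewer factors of the Hardy--Littlewood maximal operator. The lattice square function estimates of the original argument are replaced by one identity, a case of Plancherel's theorem. The weighted Littlewood--Paley and Hilbert transform estimates which that argument quotes are proved, in the form needed, by means of level sets and the heat equation.
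\end{abstract}

\maketitle

\section{Introduction and statements of results}

A maximal operator $\mathcal{M}$ is said to control the operator $T_m$ with Fourier multiplier $m$ if\footnote{The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends at most on the parameters $\alpha,\beta$ below, and $A\sim B$ means $A\lesssim B\lesssim A$. A weight is any measurable function $w:\R\to[0,\infty]$. We take $\widehat{f}(\xi)=\int f(x)e^{-ix\xi}dx$; other normalisations change only numerical constants in the argument.}
\[
\int_{\R}|T_mf|^2w\lesssim\int_{\R}|f|^2\mathcal{M}w
\]
for every weight $w$. By duality, Lebesgue space bounds for $\mathcal{M}$ then pass to $T_m$. For the Hilbert transform such inequalities go back to C\'ordoba and Fefferman \cite{CF}, and by work of Wilson \cite{W} (see also P\'erez \cite{P1}) one may take $\mathcal{M}=M^3$. Here $M^k$ is the $k$th iterate of the Hardy--Littlewood maximal operator $M$, which we take to be uncentred. Building on \cite{BCSV} and \cite{BH}, Bennett \cite{B} found controlling operators for a large class of rough and oscillatory multipliers. The purpose of this paper is to give a simpler proof of his theorem.

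\subsection*{The class of multipliers}
Write $\Var_Im$ for the total variation of $m$ on a closed interval $I$ (denoted $\int_I|m'|$ in \cite{B}), and let $\|m\|_{BV(I)}=\sup_I|m|+\Var_Im$. Given $\alpha,\beta\in\R$, a function $m:\R\to\mathbb{C}$ belongs to $\mathcal{C}(\alpha,\beta)$ if it is supported in $\{|\xi|^\alpha\geq1\}$ and the quantity
\begin{equation}\label{class}
\|m\|_{\mathcal{C}}:=\sup_{\xi}|\xi|^\beta|m(\xi)|
+\sup_{R^\alpha\geq1}\;\sup_{\substack{I\subseteq\pm[R,2R]\\ |I|=R^{1-\alpha}}}R^\beta\Var_Im
\end{equation}
is finite. The standard example is $|\xi|^{-\beta}e^{i|\xi|^\alpha}$, restricted to $\{|\xi|^\alpha\geq1\}$.

\subsection*{The controlling maximal operators}
Let
\begin{equation}\label{maxdef}
\mathcal{M}_{\alpha,\beta}w(x)=\sup\Bigl\{r^{2\beta-1}\int_{y-r}^{y+r}w\;:\;r>0,\;\;r^\alpha\leq1,\;\;|x-y|\leq r^{1-\alpha}\Bigr\}.
\end{equation}
The main theorem of \cite{B} (Theorem 2 there) asserts that $M^6\mathcal{M}_{\alpha,\beta}M^4$ controls every multiplier in $\mathcal{C}(\alpha,\beta)$. Since $w\leq Mw$ almost everywhere, this is contained in the following.

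\begin{theorem}\label{main}
For all $\alpha,\beta\in\R$, all $m\in\mathcal{C}(\alpha,\beta)$ and all weights $w$,
\begin{equation}\label{mainineq}
\int_{\R}|T_mf|^2w\lesssim\|m\|_{\mathcal{C}}^2\int_{\R}|f|^2M^4\mathcal{M}_{\alpha,\beta}M^2w.
\end{equation}
\end{theorem}

As $m$ may be unbounded, we take throughout $f\in L^2$ with $m\widehat{f}\in L^1+L^2$. This covers every Schwartz function for which $m\widehat{f}$ is locally integrable.

The proof in \cite{B} cuts each dyadic frequency interval into a lattice of shorter ones, and uses forward and reverse weighted inequalities for the resulting square function. For the reverse inequality the weight is mollified, replaced by a local supremum and mollified again, so as to make the pieces almost orthogonal. The proof also quotes Wilson's theorem on the Hilbert transform, and the dyadic Littlewood--Paley inequalities of \cite{BH}, which rest on \cite{W}, \cite{W2} and \cite{P1}. Beltran and Bennett \cite{BB} later obtained control by $M^2\mathcal{M}_{\alpha,\beta}M^4$ in all dimensions under a local Sobolev hypothesis, and Vergara \cite{V} has extended their method to other oscillation scales. These arguments also decompose and reassemble along a lattice. The Sobolev hypothesis forces $m$ to be continuous, so it does not cover $\mathcal{C}(\alpha,\beta)$.

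We use no lattice and no almost orthogonality. The main observation is that if the weight is a \emph{Poisson integral}, then the weighted $L^2$ norm is exactly a square integral over translates of an exponential frequency window; see \eqref{identity}. The square of such a window is again such a window. One factor may therefore be used to give $m$ bounded variation on the whole line, and the other to reassemble $f$.

\subsubsection*{Remarks}
\begin{itemize}
\item[(i)] No weighted inequality is assumed in what follows. All references are for attribution only.
\item[(ii)] The identity \eqref{identity} is the isometry property of the short-time Fourier transform, a standard tool for multipliers on modulation spaces \cite{FN}, \cite{BGOR}. Its discrete counterpart is the inequality behind the forward lattice estimate; see \cite{Rubio}, \cite{BH}. Mei \cite{Mei} uses similar exponentially damped Fourier tails to obtain BMO bounds for Mikhlin multipliers.
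\item[(iii)] The dyadic estimates below are variants of known ones. Proposition \ref{forward} is proved by the level set argument of Chang, Wilson and Wolff \cite{CWW}. Reverse inequalities of the type of Theorem \ref{reverse}, and their use in bounding singular integrals, are due to Wilson \cite{W}. Our proof of Theorem \ref{reverse} takes from Nazarov, Reznikov, Treil and Volberg \cite{NRTV} the idea of applying a concave function to the distribution function of the weight, and from Petermichl and Volberg \cite{PV} the use of heat extensions in such arguments.
\end{itemize}

\subsubsection*{Organisation of the paper}
In Section \ref{dyadic} we reduce weighted multiplier estimates to a single dyadic scale. Theorem \ref{main} is proved in Section \ref{mainproof}, which takes the place of Sections 3 and 4 of \cite{B}. The heat-flow proof of the reverse dyadic inequality is given in Section \ref{heat}.

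\section{Weighted inequalities for dyadic square functions}\label{dyadic}

Let $p_r(x)=\pi^{-1}r/(r^2+x^2)$ be the Poisson kernel, and let $P_rv=p_r*v$. We use the symmetry of $P_r$ and the elementary facts
\begin{equation}\label{poisson}
p_r*p_s=p_{r+s},\qquad p_s\leq\max\Bigl(\frac{s}{r},\frac{r}{s}\Bigr)p_r,\qquad
p_r(x)\leq3p_r(y)\;\text{ if }|x-y|\leq r.
\end{equation}
Since $p_r$ is even, decreasing on $(0,\infty)$ and of integral $1$, we also have $P_rv\leq Mv$. All sums in $r$ below are over $r\in2^{\mathbb{Z}}$.

Let $\psi=\chi_{(0,1)}-\chi_{(-1,0)}$ and $\psi_r(x)=r^{-1}\psi(x/r)$. As $|\widehat{\psi}(\xi)|=2(1-\cos\xi)/|\xi|$, we have $\sum_r|\widehat{\psi}(r\xi)|^2\lesssim1$, and $\widehat{\psi}$ has no zeros in $0<|\xi|<2\pi$.

\begin{proposition}\label{forward}
If $L_r\geq r$ for each $r\in2^{\mathbb{Z}}$, then for every weight $v$,
\[
\sum_r\int_{\R}|\psi_r*f|^2P_{L_r}v\lesssim\int_{\R}|f|^2Mv.
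\]
\end{proposition}

\begin{proof}
Let $\Omega_\lambda=\{3Mv>\lambda\}$. If $P_{L_r}v(x)>\lambda$ then $[x-r,x+r]\subseteq\Omega_\lambda$ by \eqref{poisson}, and so $\psi_r*f(x)=\psi_r*(f\chi_{\Omega_\lambda})(x)$. By Plancherel's theorem,
\[
\sum_r\int_{\{P_{L_r}v>\lambda\}}|\psi_r*f|^2\leq\sum_r\|\psi_r*(f\chi_{\Omega_\lambda})\|_2^2\lesssim\int_{\Omega_\lambda}|f|^2.
\]
Now integrate over $\lambda>0$.
\end{proof}

The corresponding reverse inequality is proved in Section \ref{heat}.

\begin{theorem}\label{reverse}
Let $F=\sum_rF_r$ be a finite sum, where $F_r\in L^2$ has Fourier support in $\{\frac12\leq r|\xi|\leq2\}$. Then for every weight $w$,
\[
\int_{\R}|F|^2w\lesssim\sum_r\int_{\R}|F_r|^2P_rM^2w.
\]
\end{theorem}

To combine the two, fix a smooth $\eta\geq0$, compactly supported in $\{\frac12<|\xi|<2\}$, with $\sum_r\eta(r\xi)=1$ for $\xi\neq0$. The function $\theta=\eta/\widehat{\psi}$ is smooth and has the same support. For a multiplier $m$ which is locally bounded away from the origin, we put
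\[
m_r(\xi)=m(\xi)\theta(r\xi).
\]

\begin{corollary}\label{glue}
Let $w$ and $v$ be weights. Suppose that for each $r\in2^{\mathbb{Z}}$ with $m_r\not\equiv0$ there is an $L_r\geq r$ such that
\begin{equation}\label{single}
\int_{\R}|T_{m_r}g|^2P_rM^2w\lesssim\int_{\R}|g|^2P_{L_r}v
\end{equation}
for all $g\in L^2$. Then $\int_{\R}|T_mf|^2w\lesssim\int_{\R}|f|^2Mv$.
\end{corollary}

\begin{proof}
We have $T_mf=\sum_rT_{m_r}(\psi_r*f)$. Theorem \ref{reverse}, \eqref{single} and Proposition \ref{forward}, in that order, give the bound for each finite partial sum. By dominated convergence on the Fourier side the series converges in $L^\infty+L^2$. A subsequence of the partial sums therefore converges almost everywhere, and Fatou's lemma applies.
\end{proof}

A first application recovers Wilson's inequality, along with its usual consequence for multipliers of bounded variation.

\begin{corollary}\label{BV}
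If $m$ has bounded variation on $\R$, then for every weight $w$,
\[
\int_{\R}|T_mf|^2w\lesssim\|m\|_{BV(\R)}^2\int_{\R}|f|^2M^3w.
\]
\end{corollary}

\begin{proof}
If $m=\chi_{(0,\infty)}$, the kernel of $T_{m_r}$ is the $L^1$-normalised dilate of a fixed Schwartz function, and so is $O(p_r)$. Hence $|T_{m_r}g|^2\lesssim P_r(|g|^2)$ by the Cauchy--Schwarz inequality, and \eqref{single} holds with $L_r=2r$ and $v=M^2w$. This settles the case $m=\chi_{(0,\infty)}$, and modulating $f$ gives the case $m=\chi_{(t,\infty)}$. In general
\[
m=m(-\infty)+\int_{\R}\chi_{(t,\infty)}\,dm(t)
\]
almost everywhere, and we apply Minkowski's inequality.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{mainproof}

When the weight is a Poisson integral, the variation in Corollary \ref{BV} need only be measured locally.

\begin{lemma}\label{local}
Let $L>0$, and suppose that $\|m\|_{BV(I)}\leq K$ for every interval $I$ of length $1/L$. Then for every weight $v$ and every $g\in L^2$,
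\[
\int_{\R}|T_mg|^2P_{2L}v\lesssim K^2\int_{\R}|g|^2P_LM^3v.
\]
\end{lemma}

\begin{proof}
For $t\in\R$ let $e_t(\xi)=e^{-L(\xi-t)}\chi_{(t,\infty)}(\xi)$, so that
\[
T_{e_t}g(x)=\frac{1}{2\pi}\int_{\R}e^{ity}\,\frac{g(x-y)}{L-iy}\,dy.
\]
Plancherel's theorem in $t$ gives $2L\int|T_{e_t}g(x)|^2dt=P_L(|g|^2)(x)$, and hence
\begin{equation}\label{identity}
\int_{\R}|g|^2P_Lv=2L\int_{\R}\int_{\R}|T_{e_t}g|^2v\,dx\,dt.
\end{equation}
Replacing $L$ by $2L$ replaces $e_t$ by $e_t^2$. Moreover, dividing $[t,\infty)$ into intervals of length $1/L$ shows that $\|me_t\|_{BV(\R)}\lesssim K\sum_{k\geq0}e^{-k}\lesssim K$. Using \eqref{identity} at height $2L$, then Corollary \ref{BV}, and then \eqref{identity} at height $L$, we obtain
\begin{align*}
\int_{\R}|T_mg|^2P_{2L}v&=4L\int_{\R}\int_{\R}|T_{me_t}(T_{e_t}g)|^2v\,dx\,dt\\
&\lesssim 2LK^2\int_{\R}\int_{\R}|T_{e_t}g|^2M^3v\,dx\,dt
=K^2\int_{\R}|g|^2P_LM^3v.\qedhere
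\end{align*}
\end{proof}

Now let $m\in\mathcal{C}(\alpha,\beta)$ with $\|m\|_{\mathcal{C}}=1$, and let $v=\mathcal{M}_{\alpha,\beta}M^2w$. Fix $r\in2^{\mathbb{Z}}$ with $m_r\not\equiv0$. The supports of $m$ and $\theta$ force $r^\alpha\leq1$, so that
\[
L:=r^{1-\alpha}\geq r.
\]
We need one observation about the multiplier and one about the weight.

The first is that
\begin{equation}\label{obs1}
\|m_r\|_{BV(I)}\lesssim r^\beta\quad\text{whenever }|I|=1/L.
\end{equation}
Indeed, $\theta(r\,\cdot)$ has $BV(\R)$ norm $O(1)$ and is supported in the union of the four intervals $J=\pm[R,2R]$ with $R=1/r$ or $R=1/(2r)$. It thus suffices to show that $\|m\|_{BV(I\cap J)}\lesssim R^{-\beta}$. If $R^\alpha\geq1$ this follows from \eqref{class}, since $|I|\sim R^{1-\alpha}$. The only other possibility is $\alpha>0$ and $R=\frac12$. In that case $m$ vanishes on $J$ except perhaps at the endpoint $\pm1$, where $|m|\leq1$.

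The second is that
\begin{equation}\label{obs2}
r^{2\beta}P_rM^2w\lesssim P_{2L}v.
\end{equation}
To see this, let $A_s$ denote convolution with $(2s)^{-1}\chi_{[-s,s]}$. By \eqref{maxdef} we have $r^{2\beta}A_rM^2w(y)\leq v(x)$ whenever $|x-y|\leq L$. Averaging in $x$ gives $r^{2\beta}A_rM^2w\leq A_Lv\lesssim P_Lv$. Since $r\leq L$, the three facts in \eqref{poisson} now give
\[
r^{2\beta}P_rM^2w\leq3r^{2\beta}P_rA_rM^2w\lesssim P_{r+L}v\leq2P_{2L}v.
\]

By \eqref{obs2}, followed by Lemma \ref{local} and \eqref{obs1},
\[
\int_{\R}|T_{m_r}g|^2P_rM^2w\lesssim r^{-2\beta}\int_{\R}|T_{m_r}g|^2P_{2L}v\lesssim\int_{\R}|g|^2P_LM^3v.
\]
This is \eqref{single} with $L_r=L$ and with $M^3v$ in place of $v$. Corollary \ref{glue} now yields \eqref{mainineq}.\qed

\section{Proof of Theorem \ref{reverse}}\label{heat}

By monotone convergence we may assume that $w$ is bounded and compactly supported. Let $H_t$ be convolution with the heat kernel $(4\pi t)^{-1/2}e^{-x^2/4t}$, and let $u(x,t)=H_tF(x)$. For $a\geq0$ define
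\[
\Phi(a)=\frac12\int_0^{\min(a,1)}(\log\sigma)^2\,d\sigma,
\qquad\text{so that}\qquad
\Phi(e^{-\ell})=e^{-\ell}\bigl(1+\ell+\tfrac12\ell^2\bigr)\quad(\ell\geq0).
\]
The first formula shows that $\Phi$ is continuous, nondecreasing and concave with $\Phi(0)=0$, and hence countably subadditive. The second shows that $\Phi(ab)\leq\Phi(a)\Phi(b)$ for $a,b\in[0,1]$. We treat the level sets of $w$ one at a time, and then sum their contributions.

\begin{lemma}\label{set}
For every bounded measurable set $E$,
\[
\int_E|F|^2\leq8\int_0^\infty\int_{\R}|u_x|^2\,\Phi(H_t\chi_E)\,dx\,dt.
\]
\end{lemma}

\begin{proof}
We may suppose that $|E|>0$, so that $h=H_t\chi_E$ takes values in $(0,1)$. Put
\[
\ell=\log(1/h),\qquad\rho=h(1+\ell),\qquad Q(t)=\int_{\R}|u|^2\rho\,dx.
\]
As $t\to0$ we have $u\to F$ in $L^2$ and $\rho\to\chi_E$ almost everywhere. Since $0\leq\rho\leq1$, it follows that $Q(t)\to\int_E|F|^2$. As $t\to\infty$ we have $Q(t)\leq\|H_tF\|_2^2\to0$.

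The heat equation gives
\[
(|u|^2)_t=(|u|^2)_{xx}-2|u_x|^2,\qquad\rho_t=\rho_{xx}+h_x^2/h,
\]
and we also have $\rho_x=\ell h_x$. Locally uniformly in $t>0$, the function $u$ and its derivatives are bounded, $h$ has Gaussian decay, and $\ell$, $h_x/h$ and $h_{xx}/h$ are $O(1+x^2)$. We may therefore differentiate under the integral and integrate by parts, obtaining
\[
-Q'(t)=\int_{\R}\Bigl(2|u_x|^2\rho+4\operatorname{Re}(\bar{u}u_x)\,\ell h_x-|u|^2\frac{h_x^2}{h}\Bigr)dx.
\]
The middle term is at most $|u|^2h_x^2/h+4|u_x|^2h\ell^2$. Hence
\[
-Q'(t)\leq\int_{\R}|u_x|^2h\,(2+2\ell+4\ell^2)\,dx\leq8\int_{\R}|u_x|^2\Phi(h)\,dx,
\]
and the lemma follows on integrating in $t$.
\end{proof}

\begin{lemma}\label{levels}
For all $x\in\R$ and $s>0$,
\[
\int_0^\infty\Phi\bigl(H_{s^2}\chi_{\{w>\lambda\}}(x)\bigr)\,d\lambda\lesssim P_sM^2w(x).
\]
\end{lemma}

\begin{proof}
Fix a bounded open interval $I$. For bounded $g\geq0$, let $g^*$ be the decreasing rearrangement on $(0,1)$ of $g|_I$ with respect to $dx/|I|$. We recall the proof of Herz's inequality (cf.\ \cite[Chapter 3]{BS})
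\begin{equation}\label{herz}
\frac1\sigma\int_0^\sigma g^*\leq2(Mg)^*(\sigma),\qquad0<\sigma<1.
\end{equation}
Let $\mu=(Mg)^*(\sigma)$. The open set $\Omega=I\cap\{Mg>\mu\}$ has measure at most $\sigma|I|<|I|$, so each of its components has an endpoint at which $Mg\leq\mu$. Thus $\int_\Omega g\leq\mu\sigma|I|$. Since $g\leq\mu$ almost everywhere on $I\setminus\Omega$, the integral of $g$ over any subset of $I$ of measure $\sigma|I|$ is at most $2\mu\sigma|I|$, which is \eqref{herz}.

Write $N_I(\lambda)=|I\cap\{w>\lambda\}|/|I|$. By Fubini's theorem and two applications of \eqref{herz},
\begin{equation}\label{interval}
\begin{aligned}
\int_0^\infty\Phi(N_I(\lambda))\,d\lambda&=\frac12\int_0^1w^*(\sigma)(\log\sigma)^2\,d\sigma\\
&=\int_0^1\frac1\sigma\int_0^\sigma\Bigl(\frac1\tau\int_0^\tau w^*\Bigr)d\tau\,d\sigma
\leq\frac{4}{|I|}\int_IM^2w.
\end{aligned}
\end{equation}
For $k\in\mathbb{Z}$ let $I_k$ be the open interval of length $s$ centred at $x+ks$. Points of $I_k$ are at distance at least $|k|s/2$ from $x$, so
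\[
H_{s^2}\chi_{\{w>\lambda\}}(x)\leq\sum_ke^{-k^2/16}N_{I_k}(\lambda).
\]
By the properties of $\Phi$ and \eqref{interval}, the integral in the lemma is at most
\[
\sum_k\Phi(e^{-k^2/16})\,\frac4s\int_{I_k}M^2w\lesssim\sum_k\frac{1}{s(1+k^2)}\int_{I_k}M^2w\lesssim P_sM^2w(x).\qedhere
\]
\end{proof}

Apply Lemma \ref{set} with $E=\{w>\lambda\}$, integrate in $\lambda$, and substitute $t=s^2$. Lemma \ref{levels} then gives
\begin{equation}\label{gfunction}
\int_{\R}|F|^2w\lesssim\int_0^\infty\int_{\R}|s\,\partial_xH_{s^2}F|^2\,P_sM^2w\,dx\,\frac{ds}{s}.
\end{equation}

It remains to insert $F=\sum_rF_r$. Fix $\zeta\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $\{\frac12\leq|\xi|\leq2\}$. The operator $s\,\partial_xH_{s^2}$ acts on $F_r$ as the multiplier $b_{s/r}(r\xi)$, where
\[
b_\tau(\xi)=i\tau\xi e^{-\tau^2\xi^2}\zeta(\xi).
\]
Since $\|b_\tau\|_1+\|b_\tau''\|_1\lesssim\varepsilon(\tau):=\tau(1+\tau)^{-3}$, the corresponding kernel is $O(\varepsilon(s/r)p_r)$. As $\sum_r\varepsilon(s/r)\lesssim1$, the Cauchy--Schwarz inequality gives
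\[
|s\,\partial_xH_{s^2}F|^2\lesssim\sum_r\varepsilon(s/r)P_r(|F_r|^2).
\]
We substitute this into \eqref{gfunction} and use $p_r*p_s\leq(1+s/r)p_r$, which follows from \eqref{poisson}, to conclude that
\[
\int_{\R}|F|^2w\lesssim\Bigl(\int_0^\infty\varepsilon(\tau)(1+\tau)\,\frac{d\tau}{\tau}\Bigr)\sum_r\int_{\R}|F_r|^2P_rM^2w.
\]
The integral in $\tau$ equals $1$, and Theorem \ref{reverse} is proved.\qed

\end{document}
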